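\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\term}[1]{\textit{\textbf{#1}}}
\newcommand{\proofstep}[1]{\par\addvspace{\medskipamount}\textit{#1.}\enspace\ignorespaces}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\uHT{\mathrm{uHT}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Area}{Area}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\cF}{c_{\mathrm{Fin}}}
\newcommand{\cW}{c_{\mathrm{wall}}}

\title{Level sets, collars and minimal fillings of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

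\begin{document}

\begin{abstract}
A system of curves on a surface, called walls, measures lengths and areas by counting crossings. Cossarini proved that the filling area conjecture (FAC) for these discrete metrics is equivalent to the FAC for self-reverse Finsler metrics, in each topological class of surfaces. We give a short, self-contained proof of his theorem.

To discretize a Finsler surface, we map it to $\ell_1^k$ almost preserving the lengths of curves, and we take level sets of the coordinates as walls. To go back, we thicken the walls. In both directions the shortcuts are removed all at once by a collar along the boundary. No triangulation or polyhedral approximation is needed, and the topology never changes.
\end{abstract}

\maketitle

\section{Overview}

This section states the theorem and compares its proof with earlier work. The full definitions are in Section~\ref{sec:defs}.

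\subsection{Isometric fillings of a circle}

Let $M$ be a compact connected surface whose boundary is one closed curve. A metric on $M$ makes it an \term{isometric filling} if no two boundary points are closer in $M$ than they are along $\partial M$. Gromov's \term{filling area conjecture} (\term{FAC}) predicts that, for a given perimeter, no orientable Riemannian isometric filling has less area than the round hemisphere \cite{Gro83}. It holds in genus~0 \cite{Gro83} and genus~1 \cite{BCIK05}; for recent lower bounds in arbitrary genus see \cite{CLZ26,Zus26}. Ivanov \cite{Iva11} showed that the hemisphere remains minimal among Finsler disks with the Holmes--Thompson area. We use the un-normalized version $\Area_\uHT$ of this area, which equals $2L^2$ for the hemisphere of perimeter $2L$.

\begin{conjecture}[continuous FAC for $M$]\label{conj:cont}
If a self-reverse Finsler metric $F$ makes $M$ an isometric filling of perimeter $2L$, then $\Area_\uHT(M,F)\geq 2L^2$.
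\end{conjecture}

\subsection{The discrete FAC}

Cossarini \cite{Cos20} replaced the metric by a \term{wallsystem} $W$, a finite family of curves in general position. A path pays one unit of length each time it crosses $W$, and $\Area(M,W)$ counts the double points of~$W$.

\begin{conjecture}[discrete FAC for $M$]\label{conj:disc}
If a wallsystem $W$ makes $M$ an isometric filling of perimeter $2n$, then $\Area(M,W)\geq\frac{n(n-1)}2$.
\end{conjecture}

The following is the main theorem of his work \cite[Main Thm.~1.1, Thm.~9.1]{Cos20}.\footnote{That work also treats M\"obius bands, Klein bottles and the two-sided approximation of marked length spectra. Those results are neither used nor reproved here.}

\begin{maintheorem}
For each surface $M$, orientable or not, the discrete FAC holds for $M$ if and only if the continuous FAC holds for $M$.
\end{maintheorem}

We will prove that the two problems have the same optimal constant, whatever its value may be (Theorem~\ref{thm:constants}). This constant is the same for continuous and for smoothly convex Finsler metrics, and it is also the same for square-celled surfaces homeomorphic to $M$.

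\subsection{Earlier discretizations and the present one}

The discretization in \cite{Cos20} goes through polyhedral surfaces. The surface is triangulated, the norm on each triangle is made constant and then integral, and it is replaced by straight walls using a lemma of Schrijver \cite{Sch93}. The walls of adjacent triangles are matched by slitting the edges and inserting many small hemispheres. For the converse, the wallsystem is made cellular, which may change the topology. The dual squares get the $\ell_1$ metric, a hemisphere is inserted across each non-closed wall, and shortcuts are excluded by an algorithm that pushes paths to the 1-skeleton. Then the polyhedral surface is smoothed and its topology is restored.

Cossarini and Sabourau later found two other discretizations. One uses random geodesics on disks whose geodesics minimize length \cite{CS24}. The other applies to closed surfaces and rests on the generic equidistribution of periodic Reeb orbits \cite[Cor.~11.5]{CS26}. Neither covers general fillings, and we know of no proof of the Main Theorem other than the original.

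The proof given here has three ingredients.
\begin{itemize}
\item Every self-reverse Finsler metric on a surface is close to a finite sum $\sum_i|\diff f_i|$, where the $f_i$ are smooth functions on the whole surface. Their level sets are walls that need no matching.
\item A wallsystem whose shortcuts save little length becomes an isometric filling when a few circles parallel to the boundary are added.
\item When the walls of an isometric filling of perimeter $2n$ are thickened, the shortcuts that appear are all cancelled by an $\ell_\infty$ collar of height $\frac12$. Its area $2n$ accounts exactly for the linear term in $\frac{n(n-1)}2$.
\end{itemize}
The only tools are partitions of unity, tubular neighborhoods, Sard's theorem and the area formula.

Several ideas are borrowed. The oscillating functions that give the first ingredient are adapted from Nash's twists \cite{Nas54}. For \emph{Riemannian} surfaces, Cossarini sketches a discretization by a Nash--Kuiper immersion and random planes, and sets it aside for lack of a Finsler embedding theorem \cite[\S7]{Cos20}. Our Lemma~\ref{lem:l1} is an approximate theorem of that kind. The link between random level sets and Holmes--Thompson volume is studied in general in \cite{AK18,MS22}. Absorbing errors in a collar is a familiar device: He \cite{He26} uses it for triangulated fillings, and \cite[\S8]{Cos20} uses an arbitrarily thin $\ell_\infty$ collar on surfaces that already have no shortcuts. The $\ell_1$ metric at the crossings and the value $4m+2n$ in Theorem~\ref{thm:continuize} also come from \cite[\S8]{Cos20}.

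\section{Length and area on Finsler surfaces and walled surfaces}\label{sec:defs}

In this section we fix the terminology, which follows \cite{Cos20}. The surface $M$ is smooth, compact and connected, with one boundary component. Since homeomorphic surfaces are diffeomorphic, fixing $M$ amounts to fixing a topological class.

\subsection{Finsler metrics and their Holmes--Thompson area}

A \term{semimetric} on $M$ is a continuous function $F:TM\to[0,+\infty)$ that restricts to a seminorm $F_x$ on each tangent plane. All seminorms here are \term{self-reverse}: $F(-w)=F(w)$. If each $F_x$ is a norm, then $F$ is a \term{Finsler metric}. It is \term{smoothly convex} if it is smooth off the zero section and $t\mapsto F_x(w+tw')$ has positive second derivative for all linearly independent $w,w'\in T_xM$. We regard Riemannian metrics as Finsler metrics. They are smoothly convex, and so is any combination of them with smooth nonnegative coefficients that do not vanish simultaneously.

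The length of a piecewise-$C^1$ path is $\Len_F(\gamma)=\int F(\gamma')$, and the distance $d_F$ is the infimum of lengths. We write $d_\partial$ for the distance obtained using only paths in $\partial M$, so an isometric filling is one where $d_F=d_\partial$ on $\partial M$. If the perimeter is $2L$, it is enough to check that $d_F(x,x')\geq L$ for all antipodal $x,x'\in\partial M$. Indeed, for every $y\in\partial M$ we then have $d_F(x,y)\geq L-d_\partial(y,x')=d_\partial(x,y)$.

The \term{dual unit ball} of a semimetric at $x$ is $B_x^*=\{\xi\in T_x^*M:\xi\leq F_x\}$, and
\[\Area_\uHT(M,F)=\int_M|B_x^*|\,\diff x,\]
where $|B_x^*|$ is the Lebesgue measure in the coordinates dual to $x$. This area increases with $F$ and scales quadratically.

We need two elementary facts about polygons. A convex polygon that is symmetric about the origin is a Minkowski sum of segments $[-\xi_i,\xi_i]$, one for each pair of opposite sides. Any such sum has area $4\sum_{i<j}|\det(\xi_i,\xi_j)|$, as one sees by adding the segments one at a time. Since this sum is the dual unit ball of the seminorm $\sum_i|\xi_i|$, we get
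\begin{equation}\label{eq:zonogon}
\Area_\uHT\Big(M,\sum_i|\diff f_i|\Big)=4\sum_{i<j}\int_M|\diff f_i\wedge\diff f_j|
\end{equation}
for any finite list of smooth functions $f_i$, and likewise on any region of $M$.

\subsection{Wallsystems}

A \term{wallsystem} $W$ on $M$ is a finite family of smooth immersed curves, the \term{walls}. Each wall is a closed curve in the interior, or an arc that meets $\partial M$ transversely and exactly at its endpoints. All multiple points are transverse interior double points, called \term{crossings}, and $\Area(M,W)$ is their number. The \term{perimeter} $2n$ is the number of endpoints.

For $x,y\notin W$, the distance $d_W(x,y)$ is the least number of times that a path from $x$ to $y$ meets $W$, among the \term{generic} paths, which are transverse to $W$ and avoid the crossings. Again $d_\partial$ is defined using paths in $\partial M$, and $(M,W)$ is an isometric filling if $d_W=d_\partial$ on $\partial M\setminus W$.

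\section{Discretization of self-reverse Finsler metrics}\label{sec:discretize}

In this section we show that the discrete FAC implies the continuous FAC.

\begin{theorem}\label{thm:discretize}
Let $(M,F)$ be a Finsler isometric filling of perimeter $2L$, and let $c>\Area_\uHT(M,F)/L^2$. Then some wallsystem $W$ makes $M$ an isometric filling of perimeter $2n>0$ with $4\Area(M,W)+2n<c\,n^2$.
\end{theorem}

The proof is based on two lemmas.

\subsection{Approximation by metrics induced from $\ell_1^k$}

\begin{lemma}\label{lem:l1}
For every Finsler metric $F$ on $M$ and every $\lambda>1$, there are smooth functions $f_1,\dots,f_k:M\to\RR$ such that $F<\sum_i|\diff f_i|<\lambda F$ on nonzero vectors.
\end{lemma}

\begin{proof}
At a point $p\in M$, approximate a slightly enlarged copy of $B_p^*$ by a symmetric polygon. This gives covectors $\xi_j$ with $F_p<\sum_j|\xi_j|<\lambda F_p$ on nonzero vectors. Choose smooth functions $u_j$ on $M$ whose differentials at $p$ are the $\xi_j$. Then $F<\sum_j|\diff u_j|<\lambda F$ near $p$. Patching these sums with a partition of unity, we obtain finitely many smooth functions $a_l\geq0$ and $u_l$ such that
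\[F<\sum_l a_l\,|\diff u_l|<\lambda F\]
on the compact set $S=\{F=1\}\subseteq TM$.

It remains to approximate each term $a\,|\diff u|$, uniformly on $S$, by a sum without coefficients. For a large integer $q$ let
\[h_j=\frac{\pi}{2q^2}\,a\,\sin\Big(qu+\frac{\pi j}q\Big),\qquad 0\leq j<q.\]
The term of $\diff h_j$ that contains $\diff a$ is $O(q^{-2})$ on $S$, so
\[\sum_j|\diff h_j|=a\,|\diff u|\cdot\frac\pi{2q}\sum_j\Big|\cos\Big(qu+\frac{\pi j}q\Big)\Big|+O(1/q).\]
The factor that multiplies $a\,|\diff u|$ is a Riemann sum of the Lipschitz function $\frac12|\cos|$ over a full period. It equals $1+O(1/q)$, uniformly in the value of $qu$. Hence $\sum_j|\diff h_j|\to a\,|\diff u|$ uniformly on $S$.
\end{proof}

\subsection{How to make a walled surface an isometric filling}

\begin{lemma}\label{lem:circles}
Let $(M,W)$ have perimeter $2n$, and let $r\geq0$ be an integer. Suppose that for each $x\in\partial M\setminus W$ there is $x'\in\partial M\setminus W$ with $d_W(x,x')\geq r$. Then $r\leq n$, and adding $n-r$ circles parallel to $\partial M$ turns $(M,W)$ into an isometric filling with $2n(n-r)$ additional crossings.
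\end{lemma}

\begin{proof}
We have $r\leq n$ because $d_W\leq d_\partial\leq n$. Let $x,y\in\partial M\setminus W$. The points $x,y,x'$ cut the boundary into three arcs $xy$, $yx'$, $x'x$, whose lengths satisfy $l_1+l_2+l_3=2n$. Since $d_W(x,y)+l_2\geq r$ and $l_3\geq r$,
\begin{equation}\label{eq:defect}
d_W(x,y)\geq 2r-l_2-l_3=l_1-2(n-r)\geq d_\partial(x,y)-2(n-r).
\end{equation}

Choose a collar $\partial M\times[0,1]\subseteq M$ in which $W$ consists of $2n$ segments $\{p\}\times[0,1]$. Add $n-r$ distinct circles $\partial M\times\{t\}$ with $0<t<1$; each has $2n$ crossings. Consider a generic path from $x$ to $y$. If it stays in the collar, then projecting it to $\partial M$ shows that it meets $W$ at least $d_\partial(x,y)$ times. If it leaves the collar, then it crosses each new circle at least twice, which makes up for the loss in~\eqref{eq:defect}.
\end{proof}

\subsection{Proof of the discretization theorem}

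\begin{proof}[Proof of Theorem~\ref{thm:discretize}]
Rescale $F$ so that $L=1$, and let $A=\Area_\uHT(M,F)$. Fix $\eps\in(0,\frac12)$, and let $f=(f_1,\dots,f_k)$ be given by Lemma~\ref{lem:l1} with $\lambda=1+\eps^2$. Write $E=\sum_i|\diff f_i|$.

\proofstep{The walls}
For a positive integer $N$ and a shift $\tau\in[0,1]^k$, define
\[W_\tau=\bigcup_i\{x\in M:Nf_i(x)-\tau_i\in\ZZ\}.\]
By Sard's theorem, almost every $\tau$ has the following property: for each set $I$ of at most three indices, all points of $\ZZ^I$ are regular values of the map $(Nf_i-\tau_i)_{i\in I}$ and of its restriction to $\partial M$. We consider only such $\tau$. Then $W_\tau$ is a wallsystem, with $m_\tau$ crossings and $2n_\tau$ endpoints, say.

\proofstep{Mean area and perimeter}
By the area formula, the integral over $\tau$ of the number of crossings between walls of $f_i$ and walls of $f_j$ is
\[\int_{\RR^2}\#\{x\in M:(Nf_i(x),Nf_j(x))=z\}\,\diff z=N^2\int_M|\diff f_i\wedge\diff f_j|.\]
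In the same way, the walls of $f_i$ have on average $N\int_{\partial M}|\diff f_i|$ endpoints. Summing and using \eqref{eq:zonogon}, we get
\begin{equation}\label{eq:means}
\begin{aligned}
\int 4m_\tau\,\diff\tau&=N^2\Area_\uHT(M,E)\leq\lambda^2AN^2,\\
\int n_\tau\,\diff\tau&=\tfrac12N\Len_E(\partial M)\leq\lambda N.
\end{aligned}
\end{equation}

\proofstep{Lower bound for distances}
In a convex chart around a point $p\in M$ (a disk or half-disk), as $y,z\to p$ we have
\[\|f(z)-f(y)\|_1=E_p(z-y)+o(|z-y|),\qquad d_F(y,z)\leq F_p(z-y)+o(|z-y|).\]
Since $E_p>F_p$, it follows that $\|f(z)-f(y)\|_1\geq d_F(y,z)$ for all $y,z$ near $p$. By compactness there is an integer $q\geq1$ such that this inequality holds whenever $d_F(y,z)\leq\frac1q$. Now, any path from $y$ to $z$ meets the walls of $f_i$ at least $N|f_i(z)-f_i(y)|-1$ times, not counting its endpoints. So if $d_F(y,z)=\frac1q$ and the path avoids the crossings, it meets $W_\tau$ at least $\frac Nq-k$ times.

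Let $x,x'\in\partial M\setminus W_\tau$ be antipodal for $F$, so that $d_F(x,x')=1$. On a generic path from $x$ to $x'$, let $x_0=x$, and let $x_{j+1}$ be the first point after $x_j$ at $F$-distance $\frac1q$ from $x_j$. This point exists for each $j<q$, because $d_F(x_j,x')\geq1-\frac jq\geq\frac1q$. Adding the contributions of these $q$ pieces gives
\[d_{W_\tau}(x,x')\geq r:=N-qk.\]
Every component of $\partial M\setminus W_\tau$ contains a point whose antipode is not on $W_\tau$. Thus, for $N\geq qk$, Lemma~\ref{lem:circles} applies to every $W_\tau$ with this value of $r$. In particular $n_\tau\geq r$.

\proofstep{Choice of the shift}
The numbers $q,k$ do not depend on $N$, so we may take $N\geq qk/\eps^2$. Then $r\geq(1-\eps^2)N$, and by \eqref{eq:means} the mean of $n_\tau-r$ is at most $2\eps^2N$. Hence for some $\tau$ the numbers $m=m_\tau$ and $n=n_\tau$ satisfy
\begin{equation}\label{eq:choice}
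\frac{4m}{N^2}+\frac{n-r}{\eps N}\leq\lambda^2A+2\eps.
\end{equation}
Both terms on the left are nonnegative, so
\[4m\leq(A+O(\eps))N^2,\qquad n-r=O(\eps N),\qquad n=(1+O(\eps))N,\]
with constants that depend only on $A$. Lemma~\ref{lem:circles} now gives an isometric filling $(M,W)$ of perimeter $2n$ such that
\[\frac{4\Area(M,W)+2n}{n^2}=\frac{4m+8n(n-r)+2n}{n^2}\leq A+O(\eps).\]
This is less than $c$ when $\eps$ is small.
\end{proof}

\section{Continuization of walled surfaces}\label{sec:continuize}

In this section we show that the continuous FAC implies the discrete FAC. The wallsystem is arbitrary: its walls may be closed or one-sided, and its complementary regions need not be disks.

\begin{theorem}\label{thm:continuize}
Let $(M,W)$ be an isometric filling with perimeter $2n>0$ and $m$ crossings, and let $\eps>0$. Then some smoothly convex Finsler metric $F$ makes $M$ an isometric filling of perimeter $2n$ with $\Area_\uHT(M,F)<4m+2n+\eps$.
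\end{theorem}

\begin{proof}
Let $C=\RR/2n\ZZ$, and denote by $|z|_C$ the distance from $z$ to $0$ in $C$. Note that $|z+n|_C=n-|z|_C$.

\proofstep{Thickening the walls}
Take an auxiliary Riemannian metric that is Euclidean near the crossings and endpoints of $W$, where it makes the two curves that meet (wall and wall, or wall and boundary) straight and perpendicular. For small $\eta>0$, the bands of half-width $\eta$ around the walls overlap only in squares centered at the crossings, and they meet $\partial M$ in $2n$ disjoint arcs. Fix a smooth nondecreasing function $\varphi:\RR\to[0,1]$ with $\varphi(-z)=1-\varphi(z)$ and $\varphi(z)=1$ for $z\geq\frac\eta2$. On each band let
\[u=\varphi(\text{signed distance to the wall}).\]
This function is defined locally, up to the change $u\mapsto1-u$, so $|\diff u|$ is well defined. In a square there are two such functions $u,v$. Define the semimetric
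\[F_0=|\diff u|+|\diff v|,\]
where a term is read as zero when the corresponding band is absent. By \eqref{eq:zonogon}, each square has area $4$ and the rest of $M$ has area zero. Thus $\Area_\uHT(M,F_0)=4m$.

Choose boundary points $p_i$, for $i\in\ZZ/2n\ZZ$, in cyclic order, one in each gap between the bands. The $F_0$-arclength from $p_0$ is a smooth, weakly monotone map $s_0:\partial M\to C$ of degree one, with $s_0(p_i)=i$.

\proofstep{Interpolating the distance functions}
For each $i$ there is a smooth function $g_i$ on $M$ such that
\begin{equation}\label{eq:gi}
|\diff g_i|\leq F_0\ \text{ on }M,\qquad g_i=|s_0-i|_C\ \text{ on }\partial M.
\end{equation}
Indeed, the function $D=d_W(p_i,\cdot)$ is locally constant on $M\setminus W$ and jumps by at most 1 across a wall. Let $g_i=D$ outside the bands. In a band, away from the squares, let $g_i=(1-u)D_0+uD_1$, where $D_0,D_1$ are the values of $D$ on the sides $u=0$ and $u=1$. In a square, interpolate the four corner values:
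\[g_i=(1-u)(1-v)D_{00}+u(1-v)D_{10}+(1-u)vD_{01}+uvD_{11}.\]
These formulas do not depend on the choice of sides. They fit together smoothly, because $u$ and $v$ equal 0 or 1 near the edges of their bands. The partial derivatives of $g_i$ with respect to $u$ and $v$ are convex combinations of jumps of $D$, so $|\diff g_i|\leq F_0$. Since $(M,W)$ is an isometric filling, $g_i(p_j)=|j-i|_C$. Between $p_j$ and $p_{j+1}$, both $g_i$ and $|s_0-i|_C$ are affine functions of $s_0$. This proves \eqref{eq:gi}.

\proofstep{Attaching a collar}
Glue $K=\partial M\times[0,\frac12]$ to $M$ along the \term{seam} $\Sigma=\partial M\times\{0\}$. The resulting surface $M^+$ is diffeomorphic to $M$, so we may construct $F$ on $M^+$. Let $s_1:\partial M\to C$ be a diffeomorphism of degree one, and define $s:K\to C$, using lifts to $\RR$, by
\[s(x,t)=(1-2t)\,s_0(x)+2t\,s_1(x).\]
Then $(s,t)$ is a diffeomorphism from $K\setminus\Sigma$ to $C\times(0,\frac12]$. Give $K$ the semimetric
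\[F_1=\max\{|\diff s|,|\diff t|\}=\tfrac12|\diff s+\diff t|+\tfrac12|\diff s-\diff t|.\]
Its dual unit ball has area 2 in these coordinates, so $\Area_\uHT(K,F_1)=2\cdot2n\cdot\frac12=2n$.

\proofstep{Smoothing}
We construct a smoothly convex metric $F$ on $M^+$, of area less than $4m+2n+\eps$, such that
\begin{equation}\label{eq:majorant}
F\geq F_0\ \text{ on }M,\qquad F\geq F_1\ \text{ on }K,\qquad F=|\diff s|\ \text{ along }\partial M^+.
\end{equation}
Let $G$ be a Riemannian metric on $M^+$ that is at least $F_0$ on $M$ and at least $F_1$ on $K$. For $\delta\in(0,1)$ define
\[H_\delta=\begin{cases}
\sqrt{\diff u^2+\delta G^2}+\sqrt{\diff v^2+\delta G^2}&\text{on }M\setminus\Sigma,\\[3pt]
\frac12\sum_\pm\sqrt{\diff s^2+\diff t^2\pm2(1-\delta)\diff s\diff t}&\text{on }K\setminus\Sigma.
\end{cases}\]
Each square root is a Riemannian metric. The first expression is at least $F_0$. The second is convex, is even in each of $\diff s$ and $\diff t$, and agrees with $F_1$ when one of them vanishes; hence it is at least $F_1$. Let $\chi_\delta:M^+\to[0,1]$ be smooth, equal to 1 near $\Sigma$, and zero on $\partial M^+$ and outside the $\delta$-neighborhood of $\Sigma$. Then $F=\chi_\delta G+(1-\chi_\delta)H_\delta$ is smoothly convex and satisfies \eqref{eq:majorant}. As $\delta\to0$, it stays below $3G$ and converges to $F_0$ or $F_1$ at each point off the seam. By dominated convergence its area tends to $4m+2n$, so a small $\delta$ will do.

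\proofstep{There are no shortcuts}
The perimeter of $(M^+,F)$ is $2n$. Let $\gamma$ be a path between antipodal points $x,x'\in\partial M^+$, so that $s(x')=s(x)+n$. We must show that $\Len_F(\gamma)\geq n$. After a perturbation that changes its length as little as we wish, $\gamma$ meets the seam finitely many times. If it stays in $K$, then $\Len_F(\gamma)\geq\int_\gamma|\diff s|\geq n$.

Otherwise, let $a$ and $b$ be its first and last points on the seam, and put $\alpha=s(a)$ and $\beta=s(b)-n$. The pieces from $x$ to $a$ and from $b$ to $x'$ cross the collar, so their total length is at least
\begin{equation}\label{eq:ends}
\max\{\tfrac12,|\alpha-s(x)|_C\}+\max\{\tfrac12,|\beta-s(x)|_C\}\geq\max\{1,|\alpha-\beta|_C\}.
\end{equation}
To bound the middle piece, extend $g_i$ to $K$ by the formula $|s-i|_C$. By \eqref{eq:gi} the extension is continuous, and along a path in $M$ or in $K$ it varies by at most the $F$-length of the path. So for every $i$, the piece from $a$ to $b$ has length at least
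\begin{equation}\label{eq:middle}
g_i(b)-g_i(a)=n-|\beta-i|_C-|\alpha-i|_C.
\end{equation}
Represent $\alpha,\beta$ by real numbers with $|\alpha-\beta|=|\alpha-\beta|_C$, and let $i$ be an integer nearest to $\frac{\alpha+\beta}2$. Then
\[|\alpha-i|+|\beta-i|=\max\{|\alpha+\beta-2i|,|\alpha-\beta|\}\leq\max\{1,|\alpha-\beta|_C\}.\]
Therefore the bounds \eqref{eq:ends} and \eqref{eq:middle} add up to at least $n$.
\end{proof}

\section{Proof of the equivalence between the two conjectures}\label{sec:equiv}

We now combine the two constructions. Define
\[\cF(M)=\inf_F\frac{\Area_\uHT(M,F)}{L^2},\qquad
\cW(M)=\inf_W\frac{4\Area(M,W)+2n}{n^2},\]
where $F$ and $W$ range over the Finsler metrics and the wallsystems that make $M$ an isometric filling, with perimeters $2L>0$ and $2n>0$.

\begin{theorem}\label{thm:constants}
For every $M$ we have $\cF(M)=\cW(M)$. The first infimum is unchanged if it is restricted to smoothly convex metrics.
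\end{theorem}

\begin{proof}
Theorem~\ref{thm:discretize} gives $\cW(M)\leq\cF(M)$. Theorem~\ref{thm:continuize} shows that the infimum over smoothly convex metrics is at most $\cW(M)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Conjecture~\ref{conj:cont} says that $\cF(M)\geq2$. Conjecture~\ref{conj:disc} is trivial for $n=0$, and otherwise it says that $4\Area(M,W)+2n\geq2n^2$, that is, $\cW(M)\geq2$. By Theorem~\ref{thm:constants} these are the same statement.
\end{proof}

\subsection{Other forms of the conjectures}

Each conjecture appears in \cite{Cos20} in a second form, and these forms are covered as well.

\begin{remark}[Fillings without shortcuts]
Suppose only that $d_F(x,y)\geq|s(x)-s(y)|_C$ on $\partial M$, for some $C^1$ diffeomorphism $s$ from $\partial M$ to $C=\RR/2L\ZZ$. Then we still have $\Area_\uHT(M,F)\geq\cF(M)L^2$. To see this, attach a thin collar with the metric $\max\{|\diff s|,|\diff t|\}$, and blend with a large Riemannian metric near the seam as in Section~\ref{sec:continuize}. This adds arbitrarily little area. A path in the collar, or a path in $M$ with its ends on the seam, is at least as long as the distance in $C$ between the values of $s$ at its ends. So the new surface is an isometric filling of perimeter $2L$.
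\end{remark}

A \term{square-celled surface} is made of squares glued along their sides, and its distances are measured in the 1-skeleton. The midlines of the squares form a wallsystem with one crossing per square and the same distances between vertices. Conversely, a wallsystem arises in this way, from its dual graph, if it is \term{cellular}: each wall has a crossing, and each component of $M\setminus W$ is an open disk or a half-disk along $\partial M$.

\begin{corollary}
The infimum $\cW(M)$ is unchanged if it is restricted to cellular wallsystems. Hence the continuous FAC holds for $M$ if and only if, for every $n$, all square-celled isometric fillings of the $2n$-cycle that are homeomorphic to $M$ have at least $\frac{n(n-1)}2$ squares.
\end{corollary}

\begin{proof}
It suffices to make the wallsystem of Theorem~\ref{thm:discretize} cellular. Fix a nonempty wallsystem $V$ of disjoint simple arcs that cut $M$ into disks, and run the proof with $W_\tau\cup V$, which is a wallsystem for almost every $\tau$. Distances do not decrease. The mean of $m_\tau$ grows by $N\Len_E(V)$ and $n_\tau$ grows by a positive constant, so for large $N$ the bound \eqref{eq:choice} holds with $3\eps$ in place of $2\eps$. Also $n>r$, so at least one circle is added.

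From the resulting wallsystem $W$, delete the walls that are not connected to $\partial M$ within $W\cup\partial M$. What remains of $W\cup\partial M$ is a connected graph that contains $V\cup\partial M$, so its faces are open disks. The deleted walls form a compact subset of these disks, and a path that traverses a face can go around them. So the deletion does not change boundary distances. Each remaining wall has a crossing: the arcs cross the added circles, and the closed walls are connected to the boundary. Finally, the faces along $\partial M$ are rectangles in the collar. Thus the wallsystem is cellular.
\end{proof}

\section{Further work}

The hypothesis that $F$ is self-reverse enters in Lemma~\ref{lem:l1}, where a dual unit ball is approximated by a sum of segments. For directed metrics, \cite{Cos20} outlines an analogous equivalence, with triangulated ``fine surfaces'' in the place of wallsystems. Our argument does not cover that case, and it would be interesting to know what should replace the level sets there.

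\end{document}
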